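\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\rlo}{\underline{r}}
\newcommand{\rhi}{\overline{r}}

\title{The critical curve of a patch model with sexual reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the phase diagram, for large patches, of the one-dimensional metapopulation model with sexual reproduction studied by Foxall and Lanchier. They proved survival when mean-field fronts expand and extinction when they retreat. This leaves out a region of parameters with nonempty interior, where fronts are pinned and move only through exponentially rare fluctuations. For every dispersal range, we show that a single continuous curve divides the quadrant of birth rates. Above the curve, the process with large patches survives and its equilibrium density is close to the mean-field value. Below the curve, it dies out exponentially fast. In particular, the critical values converge as the patch size tends to infinity, and we identify their limit through finite-dimensional variational problems. As the outer birth rate tends to zero, the critical inner birth rate tends to the explicit constant $6.1765\ldots$, whereas bistability begins at~$4$. It follows that expansion is not necessary for survival and that retreat is not necessary for extinction.
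\end{abstract}

\section{Introduction}

A population with a strong Allee effect declines when its density is below some threshold. In a habitat made of discrete patches, this can stop an invasion: occupied patches maintain themselves, but send too few migrants to lift their neighbors over the threshold. The phenomenon is called propagation failure in the theory of lattice differential equations~\cite{Keener} and invasion pinning in ecology~\cite{KLH}. If the local populations are large but finite, a pinned front still moves, because a rare fluctuation occasionally colonizes or empties a patch. Whether the species persists then depends on the balance between such events, which the differential equations do not record.

For the contact process with sexual reproduction, survival has been related to the motion of deterministic fronts under rapid stirring~\cite{Noble,DN} and under long range interactions~\cite{Neuhauser,BD}. Foxall and Lanchier~\cite{FL} did the same for a version in which each integer is a patch of capacity~$N$. They defined two properties of the mean-field equations, expansion and retreat, and proved that for large~$N$ the first implies survival and the second extinction. As far as we know, these are the best available results for this model. They do not apply to pinned fronts, and they do not show that the critical values have a limit.

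The effect of fluctuations has been studied in other settings. Khain, Lin and Sander~\cite{KLS} argued, using heuristics and simulations, that rare transitions of single sites can reverse a bistable front, and that these transitions are governed by the integral of the logarithm of the ratio of birth to death rates. This is the picture behind our Theorem~\ref{th:weak}. For one bistable birth and death chain, sharp metastability estimates are proved in~\cite{HYZ}.

In this paper we decide between survival and extinction in the model of~\cite{FL} for all positive birth rates outside one curve. The criterion is as follows. Take a long finite habitat with full patches to its left and empty patches to its right, and let~$N \to \infty$ in its stationary distribution. The infinite system survives if the middle of the habitat ends up above the Allee threshold, and dies out if it ends up below. Freidlin--Wentzell theory describes the finite habitat. Most of the work is in passing to the infinite system, since this requires controlling the influence of the boundary over times that are exponential in~$N$.

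\section{Model description and main results}

Fix a dispersal range~$M \geq 1$ and write~$x \sim y$ when~$0 < |x-y| \leq M$. The state of the process is a function~$\xi : \Z \to \{0,\ldots,N\}$, with~$N \geq 2$, that counts the individuals in each patch. The inner and outer birth rates~$a,b>0$ are written as
\[ a = (1-p)\,r \quad\text{and}\quad b = p\,r, \qquad r>0, \quad 0<p<1. \]
We keep~$p$ and~$M$ fixed and vary~$r$. Let~$k(x,x) := 1-p$, let~$k(x,y) := p/(2M)$ for~$y \sim x$, and let~$k(x,y) := 0$ otherwise. With~$q(j) = q_N(j) := j(j-1)/(N(N-1))$, the transitions at~$x$ are
\begin{equation}\label{eq:model}
\begin{array}{lll}
\xi(x) \to \xi(x)+1 & \text{at rate} & r\,(N-\xi(x)) \sum_y k(x,y)\,q(\xi(y)), \\[3pt]
\xi(x) \to \xi(x)-1 & \text{at rate} & \xi(x).
\end{array}
\end{equation}
This is the mesoscopic representation of~\cite{FL}. The process is attractive. We denote its upper invariant measure by~$\nu_N$ and the empty configuration by~$\0$.

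\medskip\noindent\textbf{The mean-field equations} --
On bounded time intervals, $\xi/N$ is approximated by the solution of
\begin{equation}\label{eq:mf}
u_x' = \beta_x(u) - u_x \quad\text{where}\quad \beta_x(u) := r\,(1-u_x) \sum_y k(x,y)\,u_y^2 .
\end{equation}
For~$r>4$, the constant equilibria are~$0$ and~$u_\pm(r) := 1/2 \pm (1/4-1/r)^{1/2}$. The Allee threshold~$u_-(r)$ is decreasing in~$r$. Following~\cite{FL}, \emph{expansion} means that, for some~$u \in (u_-,u_+)$, the solution starting from~$u\,\mathbf 1(x \leq 0)$ reaches the value~$u$ at~$x=1$. \emph{Retreat} means that, for some~$0<u_*<u_-$ and~$u^*>u_+$, the solution starting from~$u^*\,\mathbf 1(x<0) + u_*\,\mathbf 1(x \geq 0)$ reaches the value~$u_*$ at~$x=-1$.

\medskip\noindent\textbf{The variational problem} --
Consider~\eqref{eq:mf} on the interval of integers~$\Lambda = [-L,L]$, with~$u_y=1$ for~$y<-L$ and~$u_y=0$ for~$y>L$. Let~$H(\alpha,\beta) := \alpha\log(\alpha/\beta)-\alpha+\beta$. The action of an absolutely continuous path~$\phi : [0,t] \to (0,1)^\Lambda$ is
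\begin{equation}\label{eq:action}
\A(\phi) := \int_0^t \sum_{x \in \Lambda} \min\big\{ H(\alpha,\beta_x(\phi)) + H(\omega,\phi_x) : \alpha,\omega \geq 0,\ \alpha-\omega = \phi_x' \big\}\,ds .
\end{equation}
Let~$V(u,v)$ be the infimum of the action over paths of any duration from~$u$ to~$v$. We show in Section~\ref{sec:fw} that the set of equilibria has finitely many connected components~$E_i$, and that~$V$ takes a constant value~$V_{ij}$ on~$E_i \times E_j$. Let~$\Gamma_i$ be the smallest total weight of a spanning tree on the set of components that is directed toward~$E_i$, where the edge~$E_j \to E_l$ has weight~$V_{jl}$. The set~$S_L(r)$ of \emph{stochastically stable} equilibria is the union of the components that minimize~$\Gamma_i$. Define
\[ r_L := \inf\{ r>4 : u_0 \geq u_-(r) \text{ for some } u \in S_L(r) \}. \]
This number does not involve the patch size.

\begin{theorem}\label{th:curve}
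For all~$M \geq 1$ and~$p \in (0,1)$, the limit~$r_c := \lim_{L \to \infty} r_L$ exists in~$[4,\infty)$. It is a continuous function of~$p$.
\end{theorem}

\noindent\textbf{The stochastic process} --
The next two theorems show that~$r_c$ separates survival from extinction. They make no assumption on the mean-field fronts.

\begin{theorem}\label{th:survival}
Let~$r>r_c$. Then~$\xi(0)/N \to u_+(r)$ in~$\nu_N$-probability as~$N \to \infty$, so that~$\nu_N \neq \delta_\0$ for all large~$N$. Moreover, there is~$L$ such that
\[ \lim_{N \to \infty} P\big(\xi_t \neq \0 \text{ for all } t \mid \xi_0 = N\,\mathbf 1_{[-L,L]}\big) = 1 . \]
\end{theorem}

\begin{theorem}\label{th:extinction}
Let~$r<r_c$. For all large~$N$ there are~$C_N,c_N>0$ such that, from any initial configuration,
\[ P(\xi_t(x) \neq 0) \leq C_N\,e^{-c_N t} \quad\text{for all } x \in \Z \text{ and } t \geq 0 . \]
In particular, $\nu_N = \delta_\0$ and every finite population dies out almost surely.
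\end{theorem}

For each~$N$ there is a critical value of~$r$ for the existence of a nontrivial stationary distribution, and another for the survival of finite populations. By Theorems~\ref{th:survival} and~\ref{th:extinction}, both converge to~$r_c$, and the limiting density jumps there from~$0$ to at least~$1/2$. We make no claim about the case~$r=r_c$.

We do not have a closed formula for~$r_c$, but we can compute its limit under weak dispersal. Let~$u_\star = 0.7968\ldots$ be the root of~$1-u = e^{-2u}$ in~$(0,1)$, and let
\[ a_\star := \frac{1}{u_\star(1-u_\star)} = 6.1765\ldots \]

\begin{theorem}\label{th:weak}
We have~$r_c \leq a_\star/(1-p)$, and~$r_c \to a_\star$ as~$p \to 0$, uniformly in~$M$. On the other hand, neither expansion nor retreat occurs when~$a>4$ and~$4ab \leq 1$.
\end{theorem}

Thus, for~$a>a_\star$ and any~$b>0$, the process with large patches survives, although there is no expansion when~$b$ is small. For~$4<a<a_\star$ and small~$b$, it dies out, although there is no retreat. The sufficient conditions of~\cite[Theorems 3 and 4]{FL} are therefore not necessary.

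The proofs are arranged as follows. Section~\ref{sec:basic} contains the graphical representation and two elementary estimates. Section~\ref{sec:sharp} proves a sharp threshold inequality that is uniform in time and volume. Section~\ref{sec:fw} relates~$S_L$ to the stationary distribution of a finite habitat, and Section~\ref{sec:immigration} shows that a small immigration rate has little effect, uniformly in~$L$. These tools are combined in Section~\ref{sec:persistence} to show that the favored phase resists a hostile boundary on every exponential time scale. Section~\ref{sec:motion} deduces that this phase spreads. The block constructions are in Sections~\ref{sec:survival} and~\ref{sec:extinction}, and Section~\ref{sec:weak} proves Theorems~\ref{th:curve} and~\ref{th:weak}. Until then we work with
\[ \rlo := \liminf_{L \to \infty} r_L \quad\text{and}\quad \rhi := \limsup_{L \to \infty} r_L , \]
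and prove the conclusion of Theorem~\ref{th:survival} for~$r>\rlo$ and that of Theorem~\ref{th:extinction} for~$r<\rhi$. Unless stated otherwise, constants do not depend on~$N$, and estimates hold for~$N$ large once all other parameters are fixed.

\section{Graphical representation and basic estimates}\label{sec:basic}

For~$h \geq 0$, the \emph{$(r,h)$-process} is obtained from~\eqref{eq:model} by using the birth rate
\[ B_x(\xi) := r\,(N-\xi(x)) \Big( h + \sum_y k(x,y)\,q(\xi(y)) \Big). \]
The \emph{$r$-process} is the case~$h=0$. The process \emph{on} a finite interval has its values frozen outside that interval. The boundary is \emph{empty} if these values are~$0$, \emph{full} if they are~$N$, and \emph{mixed} if they are~$N$ on the left and~$0$ on the right.

Attach to each patch two independent Poisson processes of unit intensity on~$\R \times \R_+$, called birth and death marks. A birth mark~$(t,w)$ at~$x$ adds an individual if~$w<B_x(\xi_{t-})$, and a death mark removes one if~$w<\xi_{t-}(x)$. Let~$X$ and~$Y$ be built from the same marks, the parameters of~$X$ being at most those of~$Y$. At a patch where neither is frozen,
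\begin{equation}\label{eq:trace}
X(x)>Y(x) \text{ can start to hold only at a time when } X(y)>Y(y) \text{ for some } y \sim x .
\end{equation}
Hence the process is monotone in its parameters, its initial state and its boundary. Its law decreases in time when it starts full and increases when it starts empty.

On~$[-L,L]$ with mixed boundary the process is irreducible, and we denote its stationary distribution by~$\pi_{r,h} = \pi^N_{r,h}$. Moving the interval one step to the right increases the process. Therefore
\begin{equation}\label{eq:spatial}
\text{the law of } \xi(x) \text{ under } \pi_{r,h} \text{ is stochastically nonincreasing in } x .
\end{equation}

For~$r<r'$, real~$s,z$ and integers~$i,d \geq 0$, we will use the inequalities
\begin{equation}\label{eq:square}
r\,(s+z)^2 \leq r's^2 + \frac{rr'}{r'-r}\,z^2 \qquad\text{and}\qquad r\,q(i+d) \leq r'q(i) + C(r,r')\,\frac{d^2}{N^2}.
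\end{equation}
Both follow by completing the square. For the second, this gives~$(i+d)(i+d-1) \leq (1+\ep)\,i(i-1) + (2+1/\ep)\,d^2$ for every~$\ep>0$.

The next lemma is the usual law of large numbers~\cite{Kurtz}. For~$h>0$, the mean-field equations have the additional term~$rh(1-u_x)$.

\begin{lemma}\label{lem:lln}
Fix~$r,h$ and~$t_1,\eta>0$.
\begin{enumerate}
\item[(a)] On a fixed finite interval, $\xi_t/N$ stays within~$\eta$ of the mean-field solution starting from~$\xi_0/N$ for all~$t \leq t_1$, with probability at least~$1-e^{-cN}$, uniformly in~$\xi_0$. The same holds for~$h=h_N \to 0$ and the equations with~$h=0$.
\item[(b)] Let~$v(t) \in [0,1]$ solve~$v' = r(v^2+h)(1-v)-v$, and let~$m$ be large. The process on~$[-m,m]$ with empty or full boundary, starting with~$v(0)N+O(1)$ individuals in each patch, satisfies~$|\xi_t(0)/N-v(t)| \leq \eta$ for all~$t \leq t_1$ with probability at least~$1-e^{-cN}$.
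\end{enumerate}
\end{lemma}

\begin{proof}
The martingale part of~$\xi_t(x)/N$ has jumps of size~$1/N$ at rate~$O(N)$, so~(a) follows from the exponential martingale inequality and Gronwall's lemma. Iterating the integral form of the equations bounds the effect of the boundary on~$u_0(t)$ by~$\sum_{j \geq m/M} (Ct)^j/j!$, which gives~(b).
\end{proof}

A \emph{cell} is a set~$\{x\} \times [i,i+1]$ with~$x,i \in \Z$, and~$i$ is its \emph{row}. A \emph{path} is a sequence of cells in which~$x$ changes by at most~$M$ and~$i$ by at most one at each step. It \emph{crosses} an interval~$I$ if it stays in~$I$ and joins the~$M$ leftmost patches of~$I$ to the~$M$ rightmost. If~$|I| \geq 2M$, a path that visits both sides of~$I$, or crosses an interval containing~$I$, has a subpath that crosses~$I$.

\begin{lemma}\label{lem:barrier}
For all~$c,W>0$ there is~$K$ such that the following holds for~$N$ large and~$M \leq n \leq 2N$. In at most~$e^{WN}$ consecutive rows, let each cell~$(x,i)$ be bad with probability at most~$e^{-cN}$, this event being determined by the marks in~$[x-n,x+n]$. Then a given interval of~$Kn$ patches is crossed by a path of bad cells with probability at most~$e^{-N}$.
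\end{lemma}

\begin{proof}
Declare the cells of all other rows good. Let~$A := \lceil e^{cN/2} \rceil$, $T_j := 2A^j$ and~$w_j := 2n \cdot 5^j$. We show by induction on~$j \leq \lceil 2W/c \rceil$ that an interval of~$w_j$ patches is crossed within~$T_j$ given consecutive rows with probability at most~$e^{-cN/3}$. An interval of~$w_{j+1}$ patches contains three such intervals whose crossings are independent, so it is then crossed within~$T_j$ rows with probability at most~$e^{-cN}$.

For~$j=0$, a crossing needs a bad cell, which has probability at most~$2w_0\,e^{-cN}$. Let~$j \geq 1$. A crossing that visits at most~$A^{j-1}$ rows lies in one of~$2A$ windows of~$T_{j-1}$ rows. This has probability at most~$2A\,e^{-cN}$. Any other crossing needs more than~$A^{j-1}$ bad cells, which by Markov's inequality has probability at most~$2A\,w_j\,e^{-cN}$. The sum is at most~$e^{-cN/3}$.

Finally, take~$j = \lceil 2W/c \rceil$ and use~$\lceil 1/c \rceil$ independent intervals of~$w_{j+1}$ patches.
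\end{proof}

\section{A sharp threshold inequality}\label{sec:sharp}

We show that a density reached with a probability that is not exponentially small is nearly reached with overwhelming probability after a slight increase of~$r$. The form of the inequality resembles Maurey's property~$(\tau)$~\cite{Maurey}. The proof adapts the doubling of variables used for viscosity solutions~\cite{CIL}.

\begin{lemma}\label{lem:sharp}
Let~$r<r'$ and~$\kappa := \frac13 \log(r'/r)$. There is~$\delta_0 = \delta_0(r,r')>0$ with the following property. Let~$X$ and~$Y$ be the~$(r,h)$- and~$(r',h)$-processes on a finite interval, with the same boundary and initial state. For all~$N \geq 2$, $t \geq 0$, $j \in \R$, $0<\delta \leq \delta_0$ and every patch~$x_0$,
\[ P\big(X_t(x_0) \geq j\big)\; P\big(Y_{e^{-\kappa}t}(x_0) \leq j-\delta N\big) \leq e^{-\kappa\delta N}. \]
Letting~$t \to \infty$, the same holds for~$\pi_{r,h}$ and~$\pi_{r',h}$.
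\end{lemma}

\begin{proof}
Let~$f_t(\xi)$ and~$g_t(\zeta)$ be the two probabilities, as functions of the initial states~$\xi$ of~$X$ and~$\zeta$ of~$Y$. Then~$f_t$ is nondecreasing and~$g_t$ is nonincreasing. With~$|\cdot|$ the~$\ell^1$ norm, set
\[ m(t) := \max_{\zeta \leq \xi}\ f_t(\xi)\,g_t(\zeta)\,e^{-\kappa|\xi-\zeta|}. \]
We prove that~$m(t) \leq e^{-\kappa\delta N}$. This is clear at~$t=0$. Since~$m$ is a maximum of finitely many smooth functions, it suffices to show that~$\partial_t \log(f_t(\xi)g_t(\zeta)) \leq 0$ at every maximizing pair whenever~$m(t)>e^{-\kappa\delta N}$. Such a pair satisfies~$|\xi-\zeta|<\delta N$.

Let~$B := B_x(\xi)$ be the birth rate of~$X$ at~$x$, and let~$B'$ be~$e^{-\kappa}$ times the birth rate of~$Y$ at~$x$ in state~$\zeta$. Write~$f_\pm := f_t(\xi \pm e_x)/f_t(\xi)$ and~$g_\pm := g_t(\zeta \pm e_x)/g_t(\zeta)$. By the backward equations, patch~$x$ contributes
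\[ B\,(f_+-1) + B'(g_+-1) + \xi(x)(f_--1) + e^{-\kappa}\zeta(x)(g_--1) \]
to the logarithmic derivative, where terms with rate zero are omitted. Whenever the ratios are defined, monotonicity and maximality give
\[ 1 \leq f_+ \leq e^\kappa, \qquad f_+g_+ \leq 1, \qquad 1 \leq g_- \leq e^\kappa, \qquad f_-g_- \leq 1, \]
and also~$f_- \leq e^{-\kappa}$ if~$\xi(x)>\zeta(x)$.

If~$\xi(x)=N$, the birth terms are nonpositive. Otherwise, their sum is at most
\[ (1-1/f_+)(Bf_+-B') \leq (1-e^{-\kappa})(e^\kappa B-B')^+ . \]
If~$\xi(x)=\zeta(x)>0$, the sum of the death terms is at most~$\xi(x)(1-1/g_-)(e^{-\kappa}g_--1) \leq 0$. If~$\xi(x)>\zeta(x)$, it is at most~$-(1-e^{-\kappa})(\xi(x)-\zeta(x))$.

Now~$e^\kappa r<e^{-\kappa}r'$ and~$N-\xi(x) \leq N-\zeta(x)$, so~\eqref{eq:square} yields
\[ (e^\kappa B-B')^+ \leq \frac CN \sum_y k(x,y)\,(\xi(y)-\zeta(y))^2 , \]
with~$C$ depending only on~$r$ and~$r'$. Summing over~$x$, the logarithmic derivative is at most~$(1-e^{-\kappa})(C\delta-1)\,|\xi-\zeta|$. Take~$\delta_0 := 1/C$.
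\end{proof}

\section{The stationary distribution of a finite habitat}\label{sec:fw}

In this section~$r$ and~$\Lambda=[-L,L]$ are fixed, and the boundary is mixed. We follow the method of Freidlin and Wentzell~\cite[Chapter 6]{FW}, with some care because the rates vanish on faces of the cube~$[0,1]^\Lambda$.

The full patches on the left feed every patch, directly or through its neighbors. Hence the time-one flow of~\eqref{eq:mf} maps the cube into a compact subset of its interior. In the interior, the function
\[ G(u) := \sum_{x \in \Lambda} \int_0^{u_x} \frac{2s^2}{1-s}\,ds - \frac r2 \sum_{x,y \in \Lambda} k(x,y)\,u_x^2u_y^2 - r \sum_{x \in \Lambda,\ y<-L} k(x,y)\,u_x^2 \]
satisfies~$\partial G/\partial u_x = -2u_x(\beta_x(u)-u_x)/(1-u_x)$. It is thus a strict Lyapunov function, and every solution approaches the set~$E$ of equilibria.

The set~$E$ is compact and semialgebraic. It therefore has finitely many components~$E_1,\ldots,E_n$, each connected by semialgebraic, hence rectifiable, arcs~\cite[Chapter 2]{BCR}. Following such an arc at speed~$\ep$ has action~$O(\ep)$, so~$V=0$ on~$E_i \times E_i$. By the triangle inequality, $V$ is constant on~$E_i \times E_j$. Using straight segments shows that~$V$ is locally Lipschitz in the open cube.

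\begin{proposition}\label{prop:fw}
Let~$0 \leq h_N \to 0$ and let~$\mu_N$ be the law of~$\xi/N$ under~$\pi^N_{r,h_N}$. Let~$O$ be an open set. If~$O$ contains~$S_L(r)$, then~$\mu_N(O) \to 1$. If~$O$ meets~$S_L(r)$, then~$\mu_N(O) \geq e^{-o(N)}$.
\end{proposition}

\begin{proof}
We use the classical theorem of~\cite[Chapter 5]{SW}, see also~\cite[Chapter 5]{FW}. Let a chain on~$\Z^\Lambda$ jump by~$\pm e_x$ at rates~$N\lambda^\pm_x(\xi/N)$, with~$\log\lambda_x^\pm$ bounded and Lipschitz, and let~$\xi_0/N$ converge. Then~$(\xi_s/N)_{s \leq t}$ satisfies the large deviation principle with speed~$N$ and action~\eqref{eq:action}, where~$\lambda_x^+(\phi)$ and~$\lambda_x^-(\phi)$ replace~$\beta_x(\phi)$ and~$\phi_x$.

\medskip\noindent\textbf{Step 1} --
Let~$\xi_0/N \to u \in (0,1)^\Lambda$. We claim that our process satisfies
\begin{align}
\liminf N^{-1}\log P(\xi_t/N \in O) &\geq -\A(\phi), \label{eq:lb}\\
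\limsup N^{-1}\log P(\xi_t/N \in F) &\leq -\min\nolimits_{v \in F} V(u,v), \label{eq:ub}
\end{align}
for every interior path~$\phi$ on~$[0,t]$ from~$u$ to an open set~$O$, and every compact~$F \subset (0,1)^\Lambda$.

For~\eqref{eq:lb}, take a reference chain with~$\lambda^+_x = (1-\eta)\beta_x$ and~$\lambda_x^- = (1-\eta)u_x$ near the range of~$\phi$. There, our rates exceed the reference rates by an amount between~$0$ and~$C\eta N$. The likelihood ratio is therefore at least~$e^{-C'\eta N}$ on paths close to~$\phi$. Apply the classical lower bound and let~$\eta \to 0$.

For~\eqref{eq:ub}, take~$\lambda_x^+ = \beta_x+\delta^4$ and~$\lambda_x^- = u_x+\delta^4$, extended outside the cube by projection, and call the action~$\A_\delta$. The likelihood ratio of our process is now at most~$e^{C\delta N}$. For a path~$\phi$ in the closed cube, let~$\psi := \delta+(1-2\delta)\phi$. Since~$\beta_x(\psi) \geq (1-2\delta)^3\beta_x(\phi) + r(1-p)\,\delta^3$, for small~$\delta$ we have
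\[ (1-2\delta)^3\lambda_x^+(\phi) \leq \beta_x(\psi) \leq \lambda_x^+(\phi)+C\delta . \]
Consequently, $H((1-2\delta)\alpha,\beta_x(\psi)) \leq H(\alpha,\lambda_x^+(\phi)) + C\delta(1+\alpha)$. The same holds for the death rates. As~$\alpha \leq H(\alpha,\lambda)+(e-1)\lambda$, we get
\[ \A(\psi) \leq (1+C\delta)\,\A_\delta(\phi)+C\delta . \]
The path~$\psi$ is interior and its endpoints are within~$\delta$ of those of~$\phi$. The classical upper bound and the continuity of~$V$ give~\eqref{eq:ub} as~$\delta \to 0$.

\medskip\noindent\textbf{Step 2} --
Fix~$\gamma>0$. Choose disjoint compact neighborhoods~$U_i \subset (0,1)^\Lambda$ of the~$E_i$, so small that~$|V-V_{ij}|<\gamma/2$ on~$U_i \times U_j$, and let~$U$ be their union. By Lemma~\ref{lem:lln}, weak limit points of~$\mu_N$ are invariant for the flow. They are thus supported on~$E$, and~$\mu_N(U) \to 1$.

Each point of~$U_i$ is joined to any chosen point of~$E_j$ by a path of action less than~$V_{ij}+3\gamma/4$. By compactness, the durations can be taken bounded. Since resting at an equilibrium costs nothing, they can all be taken equal to some~$t$. By~\eqref{eq:lb} and compactness,
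\begin{equation}\label{eq:onestep}
P(\xi_t/N \in U_j) \geq e^{-N(V_{ij}+\gamma)} \quad\text{uniformly over } \xi_0/N \in U_i .
\end{equation}

Observe the process at the multiples of~$t$ at which it is in~$U$. This chain has stationary distribution~$\mu_N(\,\cdot \mid U)$. By compactness and Lemma~\ref{lem:lln}, there is~$l_0$ such that, from any state, the process is in~$U$ at one of the times~$t,\ldots,l_0t$ with probability at least~$1-e^{-cN}$. So a step of the chain lasts longer than~$l\,l_0t$ with probability at most~$e^{-lcN}$. Taking~$l$ large and using~\eqref{eq:ub} and~\eqref{eq:onestep}, the chain moves from any point of~$U_i$ to~$U_j$ with probability between~$e^{-N(V_{ij}+2\gamma)}$ and~$e^{-N(V_{ij}-2\gamma)}$.

The vector~$(\mu_N(U_i))_i$ is stationary for the matrix obtained by averaging these probabilities with respect to~$\mu_N(\,\cdot \mid U_i)$. By the Markov chain tree theorem~\cite[Chapter 6, Lemma 3.1]{FW}, its~$i$th entry is proportional to the sum, over trees directed toward~$i$, of the product of the matrix entries along the edges. Hence
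\[ \big| N^{-1}\log\mu_N(U_i) + \Gamma_i - \min\nolimits_j \Gamma_j \big| \leq 4n\gamma \quad\text{for } N \text{ large}. \]
Taking~$\gamma$ and the~$U_i$ small proves the first assertion. If~$O$ meets~$E_i \subset S_L(r)$, the proof of~\eqref{eq:onestep} and stationarity give~$\mu_N(O) \geq e^{-\gamma N}\mu_N(U_i)$, which proves the second.
\end{proof}

\section{Coupling with a process with immigration}\label{sec:immigration}

In the next section we use the fact that a larger value of~$r$ gives a strictly larger density. In the empty phase, this requires a fixed~$h>0$. The length of the habitat needed there depends on~$h$, so we must be able to choose~$h$ independently of~$L$. From now on, $h_N := N^{-1/2}$.

\begin{proposition}\label{prop:immigration}
Let~$r<r'$ and~$\ep,W>0$. There are~$h>0$ and integers~$N' = N'(N) \geq N$ such that, for every~$L$ and for~$N$ large, the~$(r,h)$-process~$X$ on~$[-L,L]$ with mixed boundary, starting empty, satisfies
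\[ P\big(X_t(x)>(u+\ep)N\big) \leq \pi^{N'}_{r',h_{N'}}\big(\xi(x) \geq uN'\big) + e^{-N} \]
for all~$|x| \leq L$, $u \in [0,1]$ and~$t \leq e^{WN}$.
\end{proposition}

\begin{proof}
We bound the effect of immigration by a queue~$Q$ in each patch. We then show that the large excursions of~$Q$ are dominated by a population~$R$ that lives in the~$N'-N$ additional places and grows by sexual reproduction.

Fix~$r<r_1<r_2<r'$ and let~$\mu := r_2/r'<1$. Let~$N' := N+2\lceil \rho N \rceil$, where~$0<\rho<\min(\ep,1)/4$ is so small that~$r_2\,q_{N'} \geq r_1\,q_N$ for large~$N$. Let~$\ep_1 := \min(1,\rho r_2(1-p)/4)$. We will choose~$\delta \in (0,\rho)$ small, and set~$h := \delta^2$.

Given nonnegative integers~$e_t(x)$ that vanish outside~$[-L,L]$, let~$Z^e$ be the process on~$[-L,L]$ with mixed boundary, empty until time zero, with death rate~$Z^e(x)$ and birth rate
\[ r_1\,(N-Z^e(x)) \sum_y k(x,y)\,q_N\big(Z^e(y)+e_t(y)\big). \]
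It is built from marks independent of~$e$, and it is nondecreasing in~$e$.

\medskip\noindent\textbf{Step 1: the queues} --
Let~$Q(x)$, $|x| \leq L$, be independent infinite-server queues, initially empty, with arrival rate~$C_0\delta^2N$ and service rate one. Let~$e := (Q-\lceil \delta N \rceil)^+$. Suppose that~$X \leq Z^e+Q$, with equality at~$x$. The death rates at~$x$ then agree. By~\eqref{eq:square}, the birth rate of~$X$ at~$x$ is at most that of~$Z^e+Q$ if~$C_0=C_0(r,r_1)$ is large enough. So there is a coupling with
\begin{equation}\label{eq:upper}
X \leq Z^e+Q \quad\text{at all times}.
\end{equation}

\noindent\textbf{Step 2: the colonies} --
In each patch, introduce independent colonies~$(i,j)$, for~$i \geq 0$ and~$j \geq 1$. Colony~$(i,j)$ exists during~$[i-1,i+j+1)$ and starts empty. It has a quota, which is Poisson with mean~$D_j := \delta N/(5j^3)$. During~$[i-1,i)$, when its size~$l$ is below the quota, it gains a member at rate
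\[ \frac{1}{2j^2} + \frac{\ep_1\,l(l-1)}{N}. \]
There are no births afterwards. Each member dies at rate~$\mu$. Let~$R_t(x)$ be the total size of the colonies existing at~$x$ at time~$t$. Then~$R$ increases at rate at most~$1+\ep_1R(R-1)/N$. It decreases at rate~$\mu R$, and also when a colony is discarded.

In each unit time interval~$[l,l+1)$, the sum of the quotas of the existing colonies is Poisson with mean at most~$\sum_j (j+2)D_j \leq \delta N$. It exceeds~$\rho N$ with probability at most~$(e\delta/\rho)^{\rho N}$, which is at most~$e^{-(W+2)N}$ for small~$\delta$. So the event
\[ \Omega := \{ R_t(x) \leq \rho N \text{ for all } |x| \leq L \text{ and } t \leq e^{WN} \} \]
has probability at least~$1-e^{-N}$.

Let~$Y$ be the~$(r',h_{N'})$-process with capacity~$N'$ and mixed boundary, slowed down by the factor~$\mu$ and starting empty at time~$-1$. Suppose that~$R \leq \rho N$ and~$Y \geq Z^R+R$, with equality at~$x$. The death rate~$\mu Y(x)$ is at most~$Z^R(x)+\mu R(x)$. The number of empty places of~$Y$ at~$x$ is at least~$(N-Z^R(x))+\rho N$. The first term contributes at least the birth rate of~$Z^R$, and the second at least
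\[ \rho N\,r_2\,\big(h_{N'}+(1-p)\,q_{N'}(R(x))\big) \geq 1+\ep_1R(x)(R(x)-1)/N . \]
So there is a coupling with
\begin{equation}\label{eq:lower}
Y \geq Z^R+R \quad\text{up to time } e^{WN}, \text{ on } \Omega .
\end{equation}

\noindent\textbf{Step 3: comparison} --
Let~$K_{ij}$ be the smallest size of colony~$(i,j)$ during~$[i,i+j+1)$, and let~$1 \leq m \leq N$. The birth rate at size~$l$ is at least~$b_l := \ep_1(l+1)^2/(5j^2N)$, and~$b_l \leq m$ for~$l<m$. A pure birth chain with these rates makes~$m$ jumps in unit time with probability at least~$e^{-m}\,b_0 \cdots b_{m-1}/m!$. Require also that the quota equals~$m$ and that the first~$m$ members have lifetimes longer than~$j+2$. The factorials cancel, and we obtain
\begin{equation}\label{eq:colony}
P(K_{ij} \geq m) \geq e^{-D_j}\alpha_j^m \quad\text{where}\quad \alpha_j := \frac{\ep_1\delta\,e^{-1-\mu(j+2)}}{25\,j^5} \leq \delta .
\end{equation}

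Let~$n_{ij}$ be the number of customers who arrive in~$[i,i+1)$ and have service time in~$[j-1,j)$. They are present only during~$[i,i+j+1)$. The~$n_{ij}$ are independent Poisson variables, with means at most
\[ C_0\delta^2Ne^{1-j} = \alpha_jC_jD_j, \quad\text{where}\quad C_j = Cj^8e^{-(1-\mu)j} \]
and~$C$ does not depend on~$\delta$. With~$d_j := \lfloor D_j \rfloor$,
\[ P(n_{ij} \geq m+d_j) \leq \alpha_j^{m+d_j}\,\frac{(C_jD_j)^{m+d_j}}{(m+d_j)!}. \]
We claim that this is at most~$e^{-D_j}\alpha_j^m$. If~$d_j \geq 1$, bound the fraction by~$e^{C_jD_j}$ and use~$D_j \leq 2d_j$. It is then enough that~$\delta \leq \exp(-2-2\sup_j C_j)$. If~$d_j=0$, then~$D_j<1$ and~$j^3>\delta N/5$, so~$C_j \leq 1/e$ for~$N$ large, and the claim follows again.

By~\eqref{eq:colony}, we can couple the customers and the colonies, independently for each~$(i,j)$ and each patch, so that~$\min(n_{ij}-d_j,N) \leq K_{ij}$. Summing over the pairs with~$t \in [i,i+j+1)$ gives~$Q_t \leq R_t+\delta N$ for~$t \leq e^{WN}$, on~$\Omega$. In particular~$e \leq R$, so~$Z^e \leq Z^R$ when both use the same marks. Gluing this coupling to~\eqref{eq:upper} and~\eqref{eq:lower}, we get
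\[ X \leq Z^e+Q \leq Z^R+R+\delta N \leq Y+\delta N \quad\text{up to time } e^{WN}, \text{ on } \Omega . \]
The law of~$Y_t$ is dominated by its stationary distribution, and~$uN'+\delta N \leq (u+\ep)N$. None of the conditions on~$\delta$ involves~$L$, so the proof is complete.
\end{proof}

\section{Persistence over exponential times}\label{sec:persistence}

The definition of~$r_L$ says which phase holds the middle of a habitat that has one hostile and one favorable end. We now show that this phase also withstands two hostile ends.

\begin{proposition}\label{prop:persist}
\begin{enumerate}
\item[(a)] Let~$r>\rlo$. For every~$W>0$ there is~$n$ such that the~$r$-process on~$[-n,n]$ with empty boundary, starting full, satisfies~$P(\xi_t(0) \geq N/2) \to 1$ uniformly in~$t \leq e^{WN}$.
\item[(b)] Let~$4<r<\rhi$. There is~$v>0$ such that, for all~$\eta,W>0$, there are~$n,t_0,c>0$ with the following property. The~$r$-process on~$[-n,n]$ with full boundary, starting with~$\lfloor vN \rfloor$ individuals in each patch, satisfies
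\[ P\big(\xi_t(0)>\eta N \text{ for some } t \in [i,i+1]\big) \leq e^{-cN} \quad\text{for all integers } t_0 \leq i \leq e^{WN}. \]
For~$r<4$, the same holds with~$v=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For~$r<4$, all constant solutions of~\eqref{eq:mf} tend to zero. It then suffices to apply Lemma~\ref{lem:lln} to the process restarted full at time~$i-t_0$. We prove the rest of~(b) in three steps and then turn to~(a).

\medskip\noindent\textbf{Step 1: one hostile end} --
Fix~$r<r_0<r_1<r_2<\rhi$ and~$v \in (u_-(r_1),u_-(r_0))$. For infinitely many~$L$ we have~$r_2<r_L$, so that~$u_0<u_-(r_2)$ on~$S_L(r_2)$. For these~$L$, Proposition~\ref{prop:fw} and~\eqref{eq:spatial} give
\[ \pi_{r_2,h_N}\big(\xi(x) \leq u_-(r_2)N\big) \geq 1/2 \quad\text{for } 0 \leq x \leq L . \]
By Lemma~\ref{lem:sharp}, $\pi_{r_1,h_N}(\xi(x) \geq u_-(r_1)N) \leq 2e^{-cN}$, where~$c$ depends only on~$r_1$ and~$r_2$. Proposition~\ref{prop:immigration} now provides~$h,c_0>0$, \emph{independent of~$L$}, with the following property. For infinitely many~$L$, the~$(r_0,h)$-process~$Y$ on~$[-L,L]$ with mixed boundary, starting empty, satisfies
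\begin{equation}\label{eq:onesided}
P(Y_t(x)>vN) \leq e^{-c_0N} \quad\text{for } 0 \leq x \leq L \text{ and } t \leq e^{(W+2)N}.
\end{equation}
By reflection, \eqref{eq:onesided} also holds for the~$(r_0,h)$-process~$Y'$ on~$[0,2L]$, starting empty, whose boundary is empty on the left and full on the right.

We may assume that~$\eta<v$. Decreasing~$h$, we may also assume that~$r_0(u^2+h)(1-u)-u$ is negative at~$u=\eta$ and at~$u=v$. For~$\lambda \in \{r,r_0\}$, the cubic~$\lambda(u^2+h)(1-u)-u$ has signs~$+,-,+,-$ at~$0,v,1/2,1$. It thus has exactly one root~$z(\lambda)$ in~$(0,v)$, and~$z(r)<z(r_0)<\eta$. Fix~$z \in (z(r),z(r_0))$.

\medskip\noindent\textbf{Step 2: local processes} --
Let~$\zeta^{x,n}$ be the~$(r,h)$-process on~$[x-n,x+n]$ with full boundary, starting from~$\lfloor vN \rfloor$. Let~$\chi^x$ be the~$(r_0,h)$-process on~$[x-m,x+m]$ with empty boundary, starting empty. By Lemma~\ref{lem:lln}, we can fix integers~$t_0 \geq 1$ and~$m \geq M$, and~$c_1>0$, such that
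\begin{align}
P\big(\zeta^{x,m}_t(x) \leq zN \text{ for all } t \in [t_0,2t_0+1]\big) &\geq 1-e^{-c_1N}, \label{eq:zeta}\\
P\big(\chi^x_t(x) \geq zN \text{ for all } t \in [i,i+1]\big) &\geq 1-e^{-c_1N} \quad\text{for all } i \geq t_0 . \label{eq:chi}
\end{align}
For~\eqref{eq:chi}, compare with the process restarted empty at time~$i-t_0$. Call a sequence of integers~$T=T(N) \geq t_0$ \emph{admissible} if there are~$n \geq m$ and~$c>0$ such that
\[ P\big(\zeta^{x,n}_t(x)>zN \text{ for some } t \in [i,i+1]\big) \leq e^{-cN} \quad\text{for all integers } t_0 \leq i \leq t_0+T . \]
By~\eqref{eq:zeta}, $T=t_0$ is admissible. Let~$\gamma := \min(c_0,c_1,1)/2$ and~$J := \lfloor e^{\gamma N} \rfloor$. We show below that if~$T \leq e^{WN}$ is admissible, then so is~$JT$. The constants~$n$ and~$c$ change at each application, but~$\gamma$ does not. A bounded number of applications therefore proves~(b), since~$z<\eta$ and the~$(r,h)$-process dominates the~$r$-process.

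\medskip\noindent\textbf{Step 3: the induction} --
Let~$T$ be admissible, with constants~$n$ and~$c$. For~$t_0 \leq i \leq t_0+T$, call the cell~$(x,i)$ bad unless~$\zeta^{x,n}(x) \leq zN \leq \chi^x(x)$ throughout~$[i,i+1]$. By Lemma~\ref{lem:barrier}, there is a constant~$w$ such that bad cells cross a given interval of~$w$ patches with probability at most~$e^{-N}$.

Choose~$L$ satisfying~\eqref{eq:onesided} and so large that~$(n,L-n)$ contains two disjoint intervals~$I'$ and~$I$ of~$w$ patches, with~$I'$ to the left of~$I$. Let~$X$ be the~$(r,h)$-process on~$[-L-m,2L+m]$ with full boundary, starting from~$\lfloor vN \rfloor$. All processes use the same marks.

For~$0 \leq j \leq J$, define the local processes and the bad cells of \emph{round~$j$} by moving the time origin to~$jT$. Let~$\Omega$ be the event that, in every round:
\begin{enumerate}
\item[(i)] bad cells cross neither~$I$ nor~$I'$;
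\item[(ii)] $\zeta^{x,m}(x) \leq zN \leq \chi^x(x)$ at time~$jT+t_0$, for all~$x \in [-L,2L]$;
\item[(iii)] $Y,Y' \leq vN$ on~$[0,L]$ at time~$jT$.
\end{enumerate}
Each round fails with probability~$O(e^{-2\gamma N})$, so~$P(\Omega) \geq 1-e^{-\gamma N/2}$. We claim that on~$\Omega$, for~$t_0 \leq t \leq t_0+JT$,
\begin{equation}\label{eq:glue}
X_t \leq Y_t \ \text{ on } [-L,\min I) \qquad\text{and}\qquad X_t \leq Y_t' \ \text{ on } (\max I',2L] .
\end{equation}
These two intervals cover~$[0,L]$. Note that, in every round, $Y(x) \geq \chi^x(x)$ for~$x \in [-L,L-m]$ and~$Y'(x) \geq \chi^x(x)$ for~$x \in [m,2L]$. So~\eqref{eq:glue} holds at time~$t_0$, by~(ii).

Assume that~\eqref{eq:glue} holds up to time~$jT+t_0$. Then~$X_{jT} \leq vN$ on~$[0,L]$. This is the initial condition if~$j=0$, and otherwise follows from~(iii) and~\eqref{eq:glue}, since~$jT \geq t_0$. By~(ii), we get~$X \leq Y$ on~$[m,L-m]$ at time~$jT+t_0$, and hence on~$[-L,L-m]$.

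Suppose that~$X_t(x)>Y_t(x)$ for some~$x \in [-L,\min I)$ and~$t \in [jT+t_0,(j+1)T+t_0]$. Trace this discrepancy backward in time using~\eqref{eq:trace}. It cannot come from the left of~$-L$, where~$Y=N$. So it comes from the right of~$L$, or from the right of~$L-m$ at time~$jT+t_0$. In both cases its path crosses~$I$. But for~$y \in I$ we have~$X(y) \leq \zeta^{y,n}(y)$ and~$Y(y) \geq \chi^y(y)$ in round~$j$, because~$[y-n,y+n] \subset [0,L]$. The cells of the crossing are therefore bad, which contradicts~(i). The same argument applies to~$Y'$ and~$I'$, and~\eqref{eq:glue} follows.

By~\eqref{eq:onesided} and~\eqref{eq:glue}, for each~$t \in [t_0,t_0+JT]$ we have~$X_t \leq vN$ on~$[0,L]$ outside an event of exponentially small probability. Let~$x := \lfloor L/2 \rfloor$. Applying~\eqref{eq:zeta} from time~$i-t_0$, or from time zero if~$i \leq 2t_0$, shows that~$X(x) \leq zN$ on~$[i,i+1]$ outside an event of exponentially small probability, uniformly in~$t_0 \leq i \leq t_0+JT$. Since~$\zeta^{x,n'} \leq X$ for a large constant~$n'$, the sequence~$JT$ is admissible.

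\medskip\noindent\textbf{Proof of (a)} --
Fix~$\rlo<r_1<r_0<r$. For infinitely many~$L$ there are~$\lambda \in (4,r_1)$ and~$u \in S_L(\lambda)$ with~$u_0 \geq u_-(\lambda)>u_-(r_1)$. Proposition~\ref{prop:fw}, monotonicity and~\eqref{eq:spatial} give
\[ \pi_{r_1,0}\big(\xi(x) \geq u_-(r_1)N\big) \geq e^{-o(N)} \quad\text{for } -L \leq x \leq 0 . \]
By Lemma~\ref{lem:sharp}, there are~$v \in (u_-(r_0),u_-(r_1))$ and~$c_0>0$, independent of~$L$, such that~$\pi_{r_0,0}(\xi(x)<vN) \leq e^{-c_0N}$ for these~$x$. Let~$Y$ be the~$r_0$-process on~$[-L,L]$, starting full, whose boundary is empty on the left and full on the right. It dominates its stationary distribution, so by reflection
\[ P(Y_t(x)<vN) \leq e^{-c_0N} \quad\text{for } 0 \leq x \leq L \text{ and all } t . \]
Take~$h=0$ and~$z \in (u_+(r_0),u_+(r))$. The constant solution with parameter~$r$ starting from~$v$ eventually stays above~$z$, and the one with parameter~$r_0$ starting from~$1$ eventually stays below~$z$. So~\eqref{eq:onesided}--\eqref{eq:chi} hold with the order on configurations reversed, that is, with full and empty exchanged. Steps~2 and~3 use only these estimates and~\eqref{eq:trace}, so they apply with the order reversed. Since~$z>1/2$ and the process starting full decreases in law, this proves~(a).
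\end{proof}

\section{Motion of droplets and holes}\label{sec:motion}

We now find a finite profile that persists for a time of order~$e^{WN}$ and can be enlarged at a cost~$e^{-C_1N}$, where~$C_1$ does not depend on~$W$. For~$W$ large, the profile must spread. It is obtained by compactness along a subsequence of patch sizes. This is enough, because each of our conclusions holds as~$N \to \infty$ once it holds along some subsequence of every sequence.

Given~$w : [-\ell,\ell] \to [0,1]$, say that~$\xi$ has a \emph{droplet} at~$y$ if~$\xi(y+x) \geq w_xN$ for all~$|x| \leq \ell$, and a \emph{hole} at~$y$ if~$\xi(y+x) \leq w_xN$ for all~$|x| \leq \ell$.

\begin{proposition}\label{prop:move}
In each of the two cases below, there are constants~$n$ and~$C$ such that every sequence of patch sizes tending to infinity has a subsequence along which the assertion holds for some fixed~$\ell \leq 2n$ and~$w$, and some times~$T=T(N) \leq e^{CN}$.
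\begin{enumerate}
\item[(a)] Let~$r>\rlo$. Then~$w_0>u_-(r)$, and the~$r$-process on~$[-\ell-1,\ell+1]$ with empty boundary, starting with a droplet at~$0$, has droplets at~$-1,0,1$ at time~$T$ with probability tending to one.
\item[(b)] Let~$4<r<\rhi$ and~$v>0$. Then~$w_0 \leq v$, and the~$r$-process on~$[-\ell-1,\ell+1]$ with full boundary, starting with a hole at~$0$, has holes at~$-1,0,1$ at time~$T$ with probability at least~$1-e^{-cN}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with~(a). An isolated patch with two individuals has~$N-2$ births and no death in one unit of time with probability at least
\[ \frac{e^{-(a+1)N}}{(N-2)!} \prod_{j=2}^{N-1} a\,q(j)\,(N-j) \geq e^{-C_0N} \]
for some~$C_0>0$. Fix~$\rlo<r_1<r_2<r$ and~$\delta>0$ with~$\delta \leq (r-r_2)/(2rr_2)$ and~$\delta<1/2-u_-(r)$. Let
\[ C_1 := 8C_0/\delta+1, \qquad W := C_1+1+|r_2-r_1|, \qquad T_N(\lambda) := e^{(W-|\lambda-r_1|)N}. \]
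Take~$n$ from Proposition~\ref{prop:persist}(a), applied to~$r_1$ and~$W$.

\medskip\noindent\textbf{Step 1: limiting profiles} --
For~$n \leq \ell \leq 2n+1$ and~$\lambda$ between~$r_1$ and~$r_2$, let~$\xi^{\lambda,\ell}$ be the~$\lambda$-process on~$[-\ell,\ell]$ with empty boundary, starting full. The expectation of~$\xi^{\lambda,\ell}(x)/N$ at time~$T_N(\lambda)$ is nondecreasing in~$\lambda$. By Helly's theorem, these finitely many functions converge pointwise along a subsequence. Fix an interior point~$\lambda$ at which all the limits are continuous. Call their values~$s^\ell_x$, and let~$T := T_N(\lambda)$. By monotonicity,
\begin{equation}\label{eq:nested}
s_0^\ell \geq 1/2 \qquad\text{and}\qquad s^{\ell+1}_{x+j} \geq s^\ell_x \quad\text{for } j=-1,0,1 .
\end{equation}

We claim that
\begin{equation}\label{eq:conc}
\xi^{\lambda,\ell}_t/N \to s^\ell \text{ in probability, uniformly in } t \in [T,2T] .
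\end{equation}
Let~$t=t(N) \in [T,2T]$. For each~$\ep>0$, any fixed positive multiple of~$t$ eventually lies between~$T_N(\lambda-\ep)$ and~$T_N(\lambda+\ep)$. By continuity at~$\lambda$, the expectations converge to~$s^\ell$. Suppose that, for some~$x$ and~$\eta>0$, the density at~$x$ exceeds~$s^\ell_x+2\eta$ with probability at least~$\eta$ for infinitely many~$N$. Then Lemma~\ref{lem:sharp} shows that the limiting expectation at~$\lambda+\ep$ is at least~$s^\ell_x+\eta$ for every~$\ep>0$, contradicting continuity. So upward deviations have vanishing probability. Together with the convergence of the expectations, this gives~\eqref{eq:conc}.

By~\eqref{eq:conc} and Lemma~\ref{lem:lln}, $s^\ell$ is an equilibrium of the mean-field equations on~$[-\ell,\ell]$ with parameter~$\lambda$. It is nonzero, so all its coordinates lie in~$(0,1)$.

\medskip\noindent\textbf{Step 2: recovery} --
Write~$s=s^\ell$ and let~$0<z \leq \delta$. At a patch where~$s_x \geq z$, by~\eqref{eq:square}, the right-hand side of~\eqref{eq:mf} with parameter~$r$, evaluated at~$(s-z)^+$, is at least
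\[ \lambda\,(1-s_x) \sum_y k(x,y)\,s_y^2 - \frac{r\lambda}{r-\lambda}\,z^2 - (s_x-z) \ =\ z-\frac{r\lambda}{r-\lambda}\,z^2 \ \geq\ \frac z2 . \]
Hence~$(s-\delta e^{-t/2})^+$ is a subsolution. Since~$r>\lambda$, the solution starting from~$s$ is strictly above~$s$ at time one, and so is any solution starting near~$s$. It follows that the solution starting from~$(s-\delta)^+$ is strictly above~$s$ at some time~$t_1$.

By Lemma~\ref{lem:lln} and~\eqref{eq:conc}, the~$r$-process starting above~$(s-\delta)N$ dominates at time~$t_1$, with probability tending to one, an independent copy of~$\xi^{\lambda,\ell}_T$. Using~\eqref{eq:conc} again, for every~$\ep>0$ the~$r$-process on~$[-\ell,\ell]$ satisfies
\begin{equation}\label{eq:recover}
\xi_0 \geq (s^\ell-\delta)N \ \Longrightarrow\ P\big(\xi_t \geq (s^\ell-\ep)N\big) \to 1, \text{ uniformly in } t \in [t_1,t_1+T] .
\end{equation}

\noindent\textbf{Step 3: growth} --
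Since~$|s^{2n+1}| \leq 4n+3$, there is~$\ell \in [n,2n]$ with~$|s^{\ell+1}|-|s^\ell| \leq 4$. Write~$s := s^\ell$, extended by zero, and~$s' := s^{\ell+1}$. By~\eqref{eq:nested}, the set~$D := \{x : |s'_x-s_x|>\delta/2\}$ has at most~$8/\delta$ elements.

Consider the~$r$-process on~$[-\ell-1,\ell+1]$, starting from a configuration above~$(s-\ep)N$, with~$\ep$ small. By Lemma~\ref{lem:lln}, with probability tending to one, every patch has at least two individuals at time one and~$\xi_2 \geq (s-\delta/2)N$. In particular, each given patch is full at time two with probability at least~$e^{-C_0N}/2$. Harris' theorem~\cite{Harris} states that a monotone Markov chain on a finite partially ordered set that jumps only between comparable states preserves positive correlations. Requiring~$\xi_2 \geq (s-\delta/2)N$ and~$\xi_2=N$ on~$D$ therefore gives
\begin{equation}\label{eq:trial}
P\big(\xi_2 \geq (s'-\delta)N\big) \geq 2^{-1-|D|}\,e^{-C_0|D|N} \geq e^{-C_1N}.
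\end{equation}

Now let~$w := (s-\delta)^+$ and start with a droplet at~$0$. By~\eqref{eq:recover} and Markov's inequality, with probability tending to one the process is above~$(s-\ep)N$ at no fewer than~$T/10$ of the times~$t_1+2i$, $0 \leq i \leq T/5$. Each such time starts a trial whose conditional probability of success is bounded below by~\eqref{eq:trial}. The probability that~$\lfloor T/10 \rfloor$ trials take place and all fail is at most~$(1-e^{-C_1N})^{\lfloor T/10 \rfloor}$. This tends to zero, since~$T \geq e^{(C_1+1)N}$.

So, with probability tending to one, the process is above~$(s'-\delta)N$ at a stopping time before~$T/2$. Applying~\eqref{eq:recover} to~$s'$ from that time, we get~$P(\xi_T \geq (s'-\delta/2)N) \to 1$. In view of~\eqref{eq:nested}, this proves~(a).

\medskip\noindent\textbf{Proof of (b)} --
Fix~$r<r_3<r_2<r_1<\rhi$ and~$\delta>0$ with~$\delta \leq (r_2-r_3)/(2r_2r_3)$ and~$\delta \leq v/2$. Repeat the three steps for the~$r_3$-process with the order reversed. The details that change are the following.

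A patch becomes empty in one unit of time with probability at least~$e^{-r_3N}(1-e^{-1})^N$, which defines~$C_0$. The processes~$\xi^{\lambda,\ell}$ have full boundary and start empty, and their expectations at time~$T_N(\lambda)$ are again nondecreasing in~$\lambda$. Proposition~\ref{prop:persist}(b), applied to~$r_1$ with~$\eta=v/2$, gives~$s_0^\ell \leq v/2$. The coordinates of~$s^\ell$ lie in~$(0,1)$ because the boundary is full. In Step~2, \eqref{eq:square} shows that~$\min(s+\delta e^{-t/2},1)$ is a supersolution. In Step~3, we extend~$s$ by one, choose~$\ell$ using~$|1-s^\ell|$, and empty the patches of~$D$.

With~$w := \min(s+\delta,1)$, we find that the~$r_3$-process starting from the largest configuration with a hole at~$0$ satisfies~$P(\xi_T \leq (s'+\delta/2)N) \to 1$. Apply Lemma~\ref{lem:sharp} to~$r<r_3$ at each patch. The~$r$-process is then below~$(s'+\delta)N$ at time~$e^\kappa T$ with probability at least~$1-e^{-cN}$, which proves~(b).
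\end{proof}

\section{Block construction for survival and proof of Theorem~\ref{th:survival}}\label{sec:survival}

As in~\cite{FL}, we compare the process with oriented site percolation on~$\{(y,i) \in \Z \times \Z_+ : y+i \text{ even}\}$. We use two standard facts. A field with a fixed range of dependence and density tending to one dominates an independent field with density tending to one~\cite{LSS}. For independent oriented percolation, the probability~$\theta$ that the origin lies on an infinite open path tends to one with the density~\cite{Durrett}.

\begin{proof}[Proof of Theorem~\ref{th:survival} for~$r>\rlo$]
Work along a subsequence given by Proposition~\ref{prop:move}(a). Consider the process on~$[y-\ell-1,y+\ell+1]$ with empty boundary, starting at time~$iT$ from the smallest configuration with a droplet at~$y$. Declare~$(y,i)$ open if this process has droplets at~$y \pm 1$ at time~$(i+1)T$. The range of dependence is bounded in terms of~$n$, and the density of open sites tends to one.

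By monotonicity, the process on~$\Z$ carries droplets along open paths. Starting full on~$[-2n,2n]$, it therefore survives with probability at least~$\theta \to 1$. Note that~$n$ does not depend on the subsequence.

Starting full on~$\Z$ and reversing paths in the independent field, we see that there is a droplet at~$0$ at time~$2iT$ with probability at least~$\theta$, for every~$i$. Hence~$\nu_N(\xi(0) \geq w_0N) \to 1$. By translation invariance, $\xi \geq w_0N$ on any fixed interval with~$\nu_N$-probability tending to one. Since~$w_0>u_-(r)$, the constant solutions starting from~$w_0$ and from~$1$ both converge to~$u_+(r)$. Stationarity and Lemma~\ref{lem:lln}(b) now give~$\xi(0)/N \to u_+(r)$ in~$\nu_N$-probability.
\end{proof}

\section{Block construction for extinction and proof of Theorem~\ref{th:extinction}}\label{sec:extinction}

Holes have low density but need not be empty. As in~\cite{FL}, we empty them by using that the population is subcritical at low density. Lemma~\ref{lem:barrier} then keeps them empty for an exponentially long time. By~\eqref{eq:trace} with~$Y=\0$, an occupied patch can always be traced backward in time along a path of occupied patches.

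\begin{lemma}\label{lem:empty}
Let~$r<\rhi$. There is~$W$ such that, with~$T_* := e^{WN}$, the following holds along some subsequence of every sequence of patch sizes tending to infinity. The~$r$-process on~$[-4N^2,4N^2]$ with full boundary, starting full, vanishes on~$[-N^2,N^2] \times [T_*,2T_*]$ with probability tending to one.
\end{lemma}

\begin{proof}
By monotonicity we may assume that~$r \neq 4$. Take~$v$ from Proposition~\ref{prop:persist}(b).

\medskip\noindent\textbf{Step 1: low density} --
Let~$\sigma$ be the first time at which~$\xi \leq vN$ on~$[-3N^2,3N^2]$. If~$r<4$, then~$\sigma=0$. Otherwise, apply Proposition~\ref{prop:move}(b). From any state, $[-\ell,\ell]$ is empty one unit of time later with probability at least~$e^{-C'N}$. So a hole appears at~$0$ before time~$e^{(C'+1)N}$ with probability tending to one. After~$3N^2$ further periods of length~$T$, there are holes at all~$|y| \leq 3N^2$, except with probability~$O(N^4e^{-cN})$. Since~$w_0 \leq v$, we can fix~$W$ such that~$P(\sigma \leq T_*/2) \to 1$. Using the strong Markov property, we move the time origin to~$\sigma$.

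\medskip\noindent\textbf{Step 2: empty cells} --
Let~$\zeta^x$ be the process on~$[x-2N,x+2N]$ with full boundary, starting from~$\lfloor vN \rfloor$. It dominates~$\xi$ when~$|x| \leq 2N^2$. Take~$t_0$ from Proposition~\ref{prop:persist}(b), with~$\eta := 1/(2r)$ and exponent~$W+1$. For~$t_0+N \leq i \leq 2T_*$, call the cell~$(x,i)$ bad if~$\zeta^x(x)$ is nonzero at some time in~$[i,i+1]$.

Let~$\tau$ be the first time~$t \geq i-N$ at which~$\zeta^x$ exceeds~$\eta N$ somewhere in~$[x-N-M,x+N+M]$. A union bound gives~$P(\tau \leq i+1) = O(N^2e^{-cN})$. Between times~$i-N$ and~$\tau$, the birth rate at any~$y$ with~$|y-x| \leq N$ is at most~$\frac12 \sum_{y'} k(y,y')\,\zeta^x(y')$. Define~$\alpha$ by~$e^{\alpha M} = 3/2$, and let
\[ \Phi_t := \sum_{|y-x| \leq N} e^{-\alpha|y-x|}\,\zeta^x_t(y). \]
During the same period, the drift of~$\Phi$ is at most~$-\Phi/4+2MNe^{-\alpha N}$, and the birth rate at~$x$ is at most~$\Phi$. Thus, for~$t \in [i,i+1]$,
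\[ F(t) := E\,[\Phi_t\,;\,t<\tau] \leq 3N^2e^{-N/4}+8MNe^{-\alpha N}. \]
The cell is bad with probability at most~$P(\tau \leq i+1)+F(i)+\int_i^{i+1}F(t)\,dt \leq e^{-c'N}$.

\medskip\noindent\textbf{Step 3: barriers} --
By Step~2, with probability tending to one, $[-2N^2,2N^2]$ is empty at time~$t_0+N$. By Lemma~\ref{lem:barrier} with~$n=2N$, with probability tending to one, bad cells cross neither~$(N^2,2N^2]$ nor its mirror image. Tracing occupied patches backward shows that, on these events, $[-N^2,N^2]$ stays empty during~$[t_0+N,2T_*]$. When~$\sigma \leq T_*/2$, this covers~$[T_*,2T_*]$ in the original time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:extinction} for~$r<\rhi$]
Work along a subsequence given by Lemma~\ref{lem:empty}. For~$y \in \Z$ and~$i \geq 1$, call the block
\[ [(2y-1)N^2,(2y+1)N^2] \times [iT_*,(i+1)T_*] \]
good if the event of the lemma occurs after translation by~$(2yN^2,(i-1)T_*)$. By monotonicity, the process on~$\Z$ vanishes on every good block, whatever its initial state. The range of dependence between blocks does not depend on~$N$, and each block is good with probability tending to one.

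If~$\xi_t(x) \neq 0$, tracing backward gives a self-avoiding path of at least~$t/T_*-2$ blocks, none of them good. The path starts at a block containing~$(x,t)$, and consecutive blocks share a side or a corner. There are at most~$8^j$ such paths of length~$j$, and a fixed positive fraction of the blocks on each are independent. For large~$N$, the probability of such a path is thus at most~$2^{-j}$, which gives the exponential bound.

Finally, for fixed~$N$ the birth rates are bounded, so a finite population spreads at most linearly. Summing the exponential bound over~$O(t)$ patches shows that it dies out almost surely.
\end{proof}

\section{Weak dispersal and proof of Theorems~\ref{th:curve} and~\ref{th:weak}}\label{sec:weak}

We bound~$r_L$ by comparing the middle patch with a single birth and death chain.

\begin{lemma}\label{lem:single}
For all~$L$ and~$M$, we have~$r_L \leq a_\star/(1-p)$. For each~$r<a_\star$ there is~$p_0>0$, independent of~$L$ and~$M$, such that~$r_L \geq r$ when~$p<p_0$.
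\end{lemma}

\begin{proof}
The chain on~$\{0,\ldots,N\}$ with birth rate~$(a\,q(j)+g)(N-j)$ and death rate~$j$ has reversible weights
\[ \binom Nj \prod_{i<j} (a\,q(i)+g) = e^{N\Psi_{a,g}(j/N)+o(N)}, \qquad \Psi_{a,g}(u) := \int_0^u \log\frac{(as^2+g)(1-s)}{s}\,ds, \]
uniformly in~$j$, for fixed~$g>0$. For~$g=rh_N$, the same holds with~$\Psi_{a,0}$, because the singularity at zero is integrable and each factor has logarithm~$O(\log N)$. For~$a>4$, the only local maxima of~$\Psi_{a,0}$ are at~$0$ and~$u_+(a)$. Using~$au_+(1-u_+)=1$, we find
\[ \Psi_{a,0}(0) = 0 \quad\text{and}\quad \Psi_{a,0}(u_+) = -\log(1-u_+)-2u_+ . \]
The second value has the sign of~$a-a_\star$.

Let~$a=(1-p)\,r>a_\star$. Under~$\pi_{r,h_N}$, the variable~$\xi(0)$ dominates the stationary chain with~$g=rh_N$, whose density converges to~$u_+(a)>1/2$. By Proposition~\ref{prop:fw}, $S_L(r)$ is not contained in~$\{u_0<1/2\}$. Hence~$r_L \leq r$.

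Now let~$4<r<a_\star$. The unique maximizer of~$\Psi_{r,0}$ is~$0$, and~$\Psi_{r,g} \to \Psi_{r,0}$ uniformly as~$g \to 0$. So, for small~$p$, all maximizers of~$\Psi_{r,pr}$ are smaller than~$u_-(r)$. For~$\lambda \in (4,r]$, the variable~$\xi(0)$ under~$\pi_{\lambda,0}$ is dominated by the stationary chain with~$a=r$ and~$g=pr$. It therefore exceeds~$u'N$ with exponentially small probability, for some~$u'<u_-(r) \leq u_-(\lambda)$. By Proposition~\ref{prop:fw}, $S_L(\lambda)$ does not meet~$\{u_0>u'\}$. Hence~$r_L \geq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curve}]
By Lemma~\ref{lem:single}, $4 \leq \rlo \leq \rhi<\infty$. If some~$r$ satisfied~$\rlo<r<\rhi$, then Sections~\ref{sec:survival} and~\ref{sec:extinction} would give both~$\nu_N \neq \delta_\0$ and~$\nu_N=\delta_\0$ for large~$N$. So~$\rlo=\rhi=r_c$, which also completes the proofs of Theorems~\ref{th:survival} and~\ref{th:extinction}. These theorems and monotonicity in~$a$ and~$b$ imply that
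\[ r_c(p') \leq r_c(p)\,\max\Big( \frac{p}{p'}, \frac{1-p}{1-p'} \Big) \quad\text{for all } p,p' \in (0,1). \]
Exchanging~$p$ and~$p'$ gives continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
The statements about~$r_c$ follow from Lemma~\ref{lem:single}. Let~$a>4$ and~$4ab \leq 1$. Every solution of~\eqref{eq:mf} satisfies
\[ a\,u_x^2(1-u_x)-u_x \ \leq\ u_x' \ \leq\ (a\,u_x^2+b)(1-u_x)-u_x . \]
The upper bound is negative at~$u_x=1/(2a)$, and~$1/(2a) \leq 1/r<u_-(r)$. An initially empty patch thus never reaches~$u_-(r)$, which rules out expansion. By the lower bound, a patch starting above~$u_+(r)$ stays above~$u_+(a)>1/2$, which rules out retreat.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} M. Bessonov and R. Durrett. Phase transitions for a planar quadratic contact process. arXiv:1312.3533.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

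\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{Durrett} R. Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{DN} R. Durrett and C. Neuhauser. Particle systems and reaction-diffusion equations. \emph{Ann. Probab.} 22 (1994), 289--333.

\bibitem{FL} E. Foxall and N. Lanchier. Survival and extinction results for a patch model with sexual reproduction. arXiv:1504.01409.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Third edition, Springer, 2012.

\bibitem{Harris} T. E. Harris. A correlation inequality for Markov processes in partially ordered state spaces. \emph{Ann. Probab.} 5 (1977), 451--454.

\bibitem{HYZ} T. Hou, K. Yan and D. Zhou. Quasi-stationary distributions and sharp metastable asymptotics for birth--death processes with a strong Allee effect. arXiv:2609.31807.

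\bibitem{Keener} J. P. Keener. Propagation and its failure in coupled systems of discrete excitable cells. \emph{SIAM J. Appl. Math.} 47 (1987), 556--572.

\bibitem{KLH} T. H. Keitt, M. A. Lewis and R. D. Holt. Allee effects, invasion pinning, and species' borders. \emph{Amer. Nat.} 157 (2001), 203--216.

\bibitem{KLS} E. Khain, Y. T. Lin and L. M. Sander. Fluctuations and stability in front propagation. arXiv:1009.5945.

\bibitem{Kurtz} T. G. Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{J. Appl. Probab.} 7 (1970), 49--58.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{Maurey} B. Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1 (1991), 188--197.

\bibitem{Neuhauser} C. Neuhauser. A long range sexual reproduction process. \emph{Stochastic Process. Appl.} 53 (1994), 193--220.

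\bibitem{Noble} C. Noble. Equilibrium behavior of the sexual reproduction process with rapid diffusion. \emph{Ann. Probab.} 20 (1992), 724--745.

\bibitem{SW} A. Shwartz and A. Weiss. \emph{Large Deviations for Performance Analysis}. Chapman and Hall, 1995.

\end{thebibliography}

\end{document}
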